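\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\Li}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dd}{{\rm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Large deviations and extinction times for trait-structured populations with competition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a population of size of order $K$ whose members carry a trait in a compact metric space, move according to a Feller process, produce possibly mutant offspring and compete with each other. We prove a full sample path large deviation principle as $K\to\infty$, with an explicit rate function and a matching lower bound at every path. The main difficulty is that a single individual can found a macroscopic subpopulation at finite cost. We handle it by controlling the blow-up of the exponential moments of a branching process. As an application, for mutation-competition models with a globally attracting equilibrium, we show that the extinction time is $\exp(KV+o(K))$, where $V$ is the quasi-potential on the space of measures.
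\end{abstract}

\noindent{\sc Key words and phrases}: individual-based model; competition; mutation; large deviations; quasi-potential; extinction time.

\noindent{\sc Subject Classes}: 60F10; 60J80; 60K35; 92D25.

\section{Introduction}

A large population regulated by competition follows a deterministic equation most of the time. Its eventual fate, however, is decided by rare fluctuations, such as the rise of an unfit type or the collapse of a stable community. A standard framework for these questions is given by individual-based models in which each individual has a continuous trait, for instance a phenotype, a position or an age. They go back to Bolker and Pacala \cite{BP}. Their large population limits were established by Fournier and M\'el\'eard \cite{FM} and by Champagnat, Ferri\`ere and M\'el\'eard \cite{CFM}.

For finitely many types, the deviations from this limit are well understood, including the effect of rates that vanish at the boundary; see \cite{SW,KP,AAPR}. For a continuum of types the results are partial. Tran \cite{Tran} proved an upper bound and a local lower bound for age-structured populations, and deduced estimates on exit times. Leman \cite{Leman} proved an upper bound for a spatial model. Hoeksema and Tse \cite{HT} studied the expected entropic action of the Bolker--Pacala model under detailed balance. They proved the liminf half of its variational convergence and left aside the limsup half, which they relate to large deviations. Very recently, Conforti, Tardy and Toma\v{s}evi\'c \cite{CTT} obtained a large deviation principle for the empirical distribution of the family trees of interacting elliptic branching diffusions, in the weak topology. The population itself is not a continuous function of this distribution, since a vanishing fraction of the trees may carry a macroscopic mass. So the contraction principle does not apply. To the best of our knowledge, a lower bound at every path of the measure-valued population process has remained open.

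The goal of this paper is to prove such a bound, and to use it to find the exact exponential order of the extinction time. The obstacle is that a subpopulation can grow out of zero mass at finite cost, at any time and at any trait that the population can reach. A path that does so is not the unique solution of the corresponding controlled equation, and the usual tilting argument breaks down. The effect is visible in the answer: the rate function may depend on the traits of $o(K)$ initial individuals. We also show that without some hypothesis on reproduction there may be no large deviation principle at all.

Following Dawson and G\"artner \cite{DG}, we first remove the interaction by a Girsanov transform which freezes the rates along the target path. What remains is a sum of independent families, to which Cram\'er's method applies. The real work is to identify the resulting Legendre transform with the action, because the Laplace functional of a family solves a semilinear equation that blows up. The same difficulty arises in Schilder's theorem for super-Brownian motion; see Fleischmann, G\"artner and Kaj \cite{FGK} and Xiang \cite{Xiang}. We show that a solution which is finite at sufficiently many points becomes bounded on the relevant set after an arbitrarily small reduction of the data. For this we adapt to nonlocal reproduction the concave transformation of Brezis, Cazenave, Martel and Ramiandrisoa \cite{BCMR}.

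No smoothing property of the motion, Lipschitz condition or detailed balance is needed for the large deviation principle. We do assume a compact trait space, bounded litters and a positive death rate. In particular, we do not cover the case of no natural death in \cite{HT}, or the interaction in the motion allowed in \cite{CTT}.

The model is introduced in Section \ref{s:model} and the results are stated in Section \ref{s:main}. Section \ref{s:ldp} proves the large deviation principle, Section \ref{s:flux} gives the entropic form of the action, and Section \ref{s:ext} treats the extinction time.

\section{The individual-based model}\label{s:model}

The trait space $\X$ is a compact metric space. Let $\M$ be the space of finite measures on $\X$, and write $\la\nu,\phi\ra=\int\phi\,\dd\nu$ and $|\nu|=\la\nu,1\ra$. The weak topology on $\M$ is given by the metric
\[
\varrho(\nu,\nu')=\sum_{j\ge1}2^{-j}\big(|\la\nu-\nu',\phi_j\ra|\wedge1\big),
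\]
where $\phi_1=1$ and $(\phi_j)$ is dense in the unit ball of $C(\X)$. Fix $k_0\ge1$. A \emph{litter} is an element $y=(y_1,\dots,y_k)$ of the compact space $\Li=\bigsqcup_{k=1}^{k_0}\X^k$. For a function $w$ on $\X$ we put $w^y=\prod_iw(y_i)$.

If the individuals alive at time $t$ have traits $x_i$, the state of the population is $\nu^K_t=K^{-1}\sum_i\delta_{x_i}$. In state $\nu$, the dynamics are as follows.
\begin{enumerate}
\item {\bf Motion:} Traits evolve as independent copies of a conservative Feller process $\xi$ with generator $A$. The case $A=0$ is allowed.
\item {\bf Birth and mutation:} An individual with trait $x$ produces a litter in $\dd y$ at rate $b(x,\nu,\dd y)=\beta(x,y,\nu)q(x,\dd y)$, and stays alive.
\item {\bf Death and competition:} An individual with trait $x$ dies at rate $d(x,\nu)$.
\end{enumerate}

\begin{assumption}\label{a1}
The map $x\mapsto q(x,\cdot)$ is weakly continuous from $\X$ to the finite measures on $\Li$. The functions $\beta$ and $d$ are continuous and strictly positive, and $\beta$ is bounded.
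\end{assumption}

This assumption is in force throughout. We fix $T>0$, put $\X_T=[0,T]\times\X$, and give $\mathbb D=\mathbb D([0,T],\M)$ the Skorokhod topology. Positive constants $c,C$ may change from line to line. The results of this section, and Lemma \ref{l:tight} below, also hold if $\beta$ and $d$ depend continuously on time.

\subsection{Construction and a moment bound}

The process is constructed by thinning independent Poisson clocks attached to the individuals, as in \cite{FM}. Let $N$ be the number of individuals that are alive at some time in $[0,T]$.

\begin{lemma}\label{l:N}
There is $r_0>0$ such that $\E[e^{r_0N}]\le2^n$ whenever the process starts from $n$ individuals.
\end{lemma}

\begin{proof}
The individual birth rates are bounded. So $N$ is dominated by the sum of $n$ independent linear pure birth processes with jumps of size $k_0$, taken at time $T$. Each is an affine function of a negative binomial variable.
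\end{proof}

In particular there is no explosion. Consider two systems with the same $A$, $q$ and initial state, and with coefficients $(\beta,d)$ and $(\beta',d')$. By Girsanov's theorem for marked point processes \cite{Jacod}, the laws of their histories on $[0,T]$ are equivalent, with density
\begin{equation}\label{e:gir}
\prod_{\rm births}\frac{\beta}{\beta'}\prod_{\rm deaths}\frac d{d'}\;
\exp\Big(-K\int_0^T\Big\la\nu^K_t,\int_\Li(\beta-\beta')\,q(\cdot,\dd y)+d-d'\Big\ra\dd t\Big).
\end{equation}

\subsection{Martingale properties}

Let $\mathscr D$ be the set of continuous $w:\X_T\to(0,\infty)$ for which there is a continuous function $\mathcal Aw$ such that $w(t,\xi_t)-\int_s^t\mathcal Aw(r,\xi_r)\dd r$ is a martingale for every starting point $(s,x)$. Thus $\mathcal A$ is the space-time generator $\partial_t+A$. For $w\in\mathscr D$ and $\nu\in\mathbb D$ define
\begin{align*}
H^\nu w(t,x)&=\frac{\mathcal Aw}{w}(t,x)+\int_\Li(w_t^y-1)\,b(x,\nu_t,\dd y)+d(x,\nu_t)\Big(\frac1{w_t(x)}-1\Big),\\
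J^w_t(\nu)&=\la\nu_t,\log w_t\ra-\la\nu_0,\log w_0\ra-\int_0^t\la\nu_s,H^\nu w(s,\cdot)\ra\,\dd s .
\end{align*}

\begin{lemma}\label{l:mart}
For $w\in\mathscr D$, the process $\exp(KJ^w_t(\nu^K))$ is a positive local martingale, and hence a supermartingale.
\end{lemma}

\begin{proof}
We have $\exp(K\la\nu_t^K,\log w_t\ra)=\prod_iw(t,x_i)$. Between demographic events the factors move independently, so the product has relative drift $\sum_i(\mathcal Aw/w)(t,x_i)$. The birth of a litter $y$ multiplies it by $w_t^y$, and a death at $x$ multiplies it by $1/w_t(x)$. Its total relative drift is therefore $K\la\nu_t^K,H^{\nu^K}w(t,\cdot)\ra$. Integration by parts gives the claim.
\end{proof}

\section{The large deviation principle}\label{s:main}

We need one of two hypotheses on reproduction.

\begin{assumption}\label{a2}
One of the following holds.
\begin{itemize}
\item[(a)] {\bf Clonal case.} $\inf_xq(x,\{y:y_1=x\})>0$.
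\item[(b)] {\bf Dispersal case.} $k_0=1$ and $q(x,\dd y)=m(x,y)\bar m(\dd y)$, where $m\ge0$ is continuous and $\bar m$ is a probability measure with connected support $\X_0$. Moreover, $m(x,x)>0$ for $x\in\X_0$, and $q(x,\Li)>0$ for $x\in\X$.
\end{itemize}
\end{assumption}

\begin{remark}
The usual death rate is $d(x,\nu)=d_0(x)+\int c(x,x')\nu(\dd x')$, with $d_0>0$ and $c\ge0$ continuous. Case (a) covers models of adaptive dynamics with mutation probability less than one and any weakly continuous mutation kernel. It also covers local branching with an arbitrary Feller motion. Case (b) covers the Bolker--Pacala model on a torus. With $\X=[0,\infty]$ and $\bar m=\delta_0$, it covers logistic age-structured populations whose birth rate is continuous and positive on $[0,\infty]$.
\end{remark}

The initial states $\nu^K_0$ are deterministic. Let
\[
S=\{x\in\X:\dist(x,\supp\nu_0^K)\to0\text{ as }K\to\infty\}.
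\]
Let $G_x$ be the expected occupation measure on $\X_T$ of the family of one individual that has trait $x$ at time $0$, when $\beta\equiv d\equiv1$. By \eqref{e:gir}, other choices of $\beta$ and $d$ give the same null sets. We define
\[
R=\overline{\textstyle\bigcup_{x\in S}\supp G_x}\quad\text{in case (a)},\qquad R=\X_T\quad\text{in case (b)}.
\]

\begin{assumption}\label{a3}
We have $\nu_0^K\ne0$ and $\nu_0^K\to\mu\in\M$. In case (a), $\supp G_x\subset R$ for all $K$ and all $x\in\supp\nu_0^K$.
\end{assumption}

The last condition holds if the initial traits lie in $S$, for example if they are the first $K$ terms of a fixed sequence. It is empty if $R=\X_T$. We allow $\mu=0$, so the population may start from a single individual.

The \emph{action} of a continuous path $\nu$ is
\[
I_T(\nu)=\sup_{w\in\mathscr D}J_T^w(\nu).
\]
We set $I^{\mu,R}_T(\nu)=I_T(\nu)$ if $\nu$ is continuous, $\nu_0=\mu$, and $\nu_t(\dd x)\dd t$ is carried by $R$. Otherwise we set $I^{\mu,R}_T(\nu)=\infty$. We can now state the main theorem.

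\begin{theorem}\label{t:ldp}
Under Assumptions \ref{a1}--\ref{a3}, the function $I_T^{\mu,R}$ has compact level sets, and for every open $O\subset\mathbb D$ and every closed $\Gamma\subset\mathbb D$,
\[
\liminf_{K\to\infty}\frac1K\log\Pp(\nu^K\in O)\ge-\inf_OI_T^{\mu,R},\qquad
\limsup_{K\to\infty}\frac1K\log\Pp(\nu^K\in\Gamma)\le-\inf_\Gamma I_T^{\mu,R}.
\]
\end{theorem}

When there is no motion, the action is an entropy of birth and death fluxes. Add to $\Li$ an isolated point $\dagger$ which stands for death. On $\X_T\times(\Li\cup\{\dagger\})$ define
\[
\kappa^\nu=\dd t\,\nu_t(\dd x)\big[b(x,\nu_t,\dd y)+d(x,\nu_t)\delta_\dagger(\dd y)\big].
\]
For a function $\phi$ on $\X_T$ put $\nabla\phi(t,x,y)=\sum_i\phi_t(y_i)$ if $y\in\Li$, and $\nabla\phi(t,x,\dagger)=-\phi_t(x)$. A finite measure $j$ is a \emph{flux} for $\nu$ if
\begin{equation}\label{e:ce}
\la\nu_T,\phi_T\ra-\la\nu_0,\phi_0\ra-\int_0^T\la\nu_t,\partial_t\phi_t\ra\dd t=\int\nabla\phi\,\dd j
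\end{equation}
whenever $\phi$ and $\partial_t\phi$ are continuous. Let $h(a)=a\log a-a+1$. Put $\Ent(j|\kappa)=\int h(\dd j/\dd\kappa)\dd\kappa$ if $j\ll\kappa$, and $\Ent(j|\kappa)=\infty$ otherwise.

\begin{theorem}\label{t:flux}
If $A=0$, then $I_T(\nu)=\min\{\Ent(j|\kappa^\nu):j\text{ is a flux for }\nu\}$, with $\min\emptyset=\infty$.
\end{theorem}

In this case the action is additive over time intervals. It vanishes exactly when \eqref{e:ce} holds with $j=\kappa^\nu$, which is the \emph{mean-field equation}.

\begin{remark}\label{r:sharp}
Neither the set $R$ nor Assumption \ref{a2} can be dropped. In both examples below, $A=0$, $\beta\equiv d\equiv1$ and $\mu=0$.
\begin{itemize}
\item[(a)] Let every litter be a single clone. By Theorem \ref{t:flux}, the path $t\mapsto t\delta_x$ has finite action for every $x$, because $\log(1/t)$ is integrable. Its rate is finite only for $x\in S$. So the rate function is not determined by $\mu$.
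\item[(b)] Let $\X=[0,1]$ and $q(x,\cdot)=\delta_{2x\wedge1}$. Start with one individual at each point $2^{-i}$, $0\le i\le n$. Individuals in $[0,1)$ belong to the first $n$ generations, and each has at most a Poisson number of children. So their total number has all exponential moments. If $n=n_K\to\infty$ slowly enough, a neighbourhood of $t\mapsto t\delta_0$ thus has superexponentially small probability, although this path has finite action and $0\in S$. Now add one individual at $0$ for even $K$. By Theorem \ref{t:ldp} on a one-point space, every neighbourhood of the path then has probability at least $e^{-CK}$ for large even $K$. This sequence satisfies no large deviation principle.
\end{itemize}
\end{remark}

We finally consider the extinction time $T_K=\inf\{t\geq 0:\nu_t^K=0\}$.

\begin{assumption}\label{a4}
\begin{itemize}
\item[(i)] $A=0$, and the litter $(x)$ consisting of one clone satisfies $\inf_xq(x,\{(x)\})>0$.
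\item[(ii)] $\supp G_x=\X_T$ for all $x$ and $T$, and $\inf_xd(x,\nu)\to\infty$ as $|\nu|\to\infty$.
\item[(iii)] The mean-field equation has a unique solution from every initial measure. It has a stationary solution $\nu^*\ne0$ to which every solution with nonzero initial measure converges.
\end{itemize}
\end{assumption}

For example, let $\beta\equiv1$ and $d(x,\nu)=d_0(x)+|\nu|$, and let $\bar\nu_t$ solve the linear equation without competition. Then the solution is $\bar\nu_t/(1+\int_0^t|\bar\nu_s|\dd s)$. So (iii) holds if, for some $\lambda>0$, the measure $e^{-\lambda t}\bar\nu_t$ converges to a positive multiple of a fixed probability measure whenever $\bar\nu_0\neq0$.

\begin{theorem}\label{t:ext}
Suppose that Assumptions \ref{a1} and \ref{a4} hold and that $\nu_0^K\to\mu\ne0$. Then
\[
V=\inf\{I_T(\nu):T>0,\ \nu_0=\nu^*,\ \nu_T=0\}
\]
belongs to $(0,\infty)$, and $K^{-1}\log T_K\to V$ in probability.
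\end{theorem}

\section{Proof of Theorem \ref{t:ldp}}\label{s:ldp}

\subsection{Exponential tightness and the upper bound}

\begin{lemma}\label{l:tight}
For every $\phi\in C(\X)$ and $\varepsilon>0$,
\begin{gather}
\lim_{L\to\infty}\limsup_K\frac1K\log\Pp(N>LK)=-\infty,\label{e:t1}\\
\lim_{\tau\to0}\limsup_K\frac1K\log\Pp\Big(\sup_{|t-s|\le\tau}|\la\nu^K_t-\nu^K_s,\phi\ra|>\varepsilon\Big)=-\infty.\label{e:t2}
\end{gather}
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{l:N}. Given $L,\lambda>0$, choose $w>0$ in the domain of $A$ with $|\log w-\lambda\phi|\le1$. On $\{N\le LK\}$ we have $|H^{\nu^K}w|\le C_{w,L}$. For fixed $s$, the maximal inequality for the supermartingale of Lemma \ref{l:mart} gives
\[
\Pp\Big(N\le LK,\ \sup_{s\le t\le s+\tau}\la\nu_t^K-\nu_s^K,\phi\ra>\varepsilon/3\Big)\le e^{-K(\lambda\varepsilon/3-2L-C_{w,L}L\tau)}.
\]
Do the same for $-\phi$ and sum over the multiples $s$ of $\tau$. Then let $\tau\to0$, $\lambda\to\infty$ and $L\to\infty$, in this order.
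\end{proof}

The sets $\{|\nu|\le L\}$ are compact in $\M$. Exponential compact containment, together with exponential tightness of all the real processes $\la\nu^K,\phi\ra$, implies exponential tightness in $\mathbb D$; see \cite[Chapter 4]{FK}. Hence $(\nu^K)$ is exponentially tight, and it suffices to prove the upper bound locally around each $\nu\in\mathbb D$.

If $\nu$ is discontinuous, a small neighbourhood of it has superexponentially small probability by \eqref{e:t2}. If $\nu_0\ne\mu$, a small neighbourhood has probability zero for large $K$. The paths carried by $R$ form a closed set, which contains $\nu^K$ almost surely by Assumption \ref{a3} and \eqref{e:gir}. Finally, each $J_T^w$ is continuous on $\mathbb D$, and $\Pp(J^w_T(\nu^K)>a)\le e^{-Ka}$ by Lemma \ref{l:mart}. This proves the upper bound and shows that $I_T^{\mu,R}$ is lower semicontinuous. Compactness of its level sets will follow from exponential tightness and the lower bound.

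\subsection{Removing the interaction}

For the rest of Section \ref{s:ldp} we fix a path $\nu$ with $I:=I_T^{\mu,R}(\nu)<\infty$. Let $\Q$ be the law of the system with the frozen rates
\[
b_t(x,\dd y)=b(x,\nu_t,\dd y),\qquad d_t(x)=d(x,\nu_t).
\]
Under $\Q$, different families are independent. For a continuous real or vector valued function $f$ on $\X_T$ and $\pi\in\mathbb D$, put $F_f(\pi)=\int_0^T\la\pi_t,f_t\ra\dd t$.

\begin{proposition}\label{p:free}
For all $k\ge1$, $f\in C(\X_T,\mathbb R^k)$ and $\varepsilon>0$,
\[
\liminf_K\frac1K\log\Q\big(|F_f(\nu^K)-F_f(\nu)|<\varepsilon\big)\ge-I.
\]
\end{proposition}

Let us first deduce the lower bound. Let $O$ be a ball around $\nu$ for the uniform distance. For some $j_0$ and $\varepsilon$, it contains every $\pi$ with $|\la\pi_t-\nu_t,\phi_j\ra|\le3\varepsilon$ for all $t$ and all $j\le j_0$. By \eqref{e:t2} we can divide $[0,T]$ into finitely many intervals on which these functions $\la\nu^K,\phi_j\ra$ and $\la\nu,\phi_j\ra$ oscillate by at most $\varepsilon$, except on an event of $\Q$-probability at most $e^{-K(I+1)}$ for large $K$. Let $g_i$ be a continuous probability density supported in the $i$-th interval. Proposition \ref{p:free}, applied to the functions $g_i(t)\phi_j(x)$, yields
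\[
\liminf_K K^{-1}\log\Q(\nu^K\in O)\ge-I.
\]
By \eqref{e:t1}, choose $L$, independent of $O$, with $\Q(N>LK)\le e^{-K(I+1)}$ for large $K$. Given $\eta\in(0,1)$, take $O$ so small that along paths in $O$ the ratios of the true rates to the frozen rates lie in $[e^{-\eta},e^\eta]$. On $\{\nu^K\in O,\ N\le LK\}$ there are at most $2LK$ births and deaths, so \eqref{e:gir} gives $\dd\Pp/\dd\Q\ge e^{-C\eta LK}$ there. Hence $\liminf K^{-1}\log\Pp(\nu^K\in O)\ge-I-C\eta L$. Every Skorokhod neighbourhood of $\nu$ contains all small enough uniform balls, so the lower bound follows.

It remains to prove Proposition \ref{p:free}.

\subsection{Exponential moments of a family}

For $p=(s,x)\in\X_T$, let $Y^p_t$ be the unnormalized point measure of the family that descends, under the frozen rates, from one individual with trait $x$ at time $s$. We put $Y_t^p=0$ for $t<s$. For $f\in C(\X_T)$ define
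\[
u_f(p)=\E[\exp F_f(Y^p)]\in(0,\infty],\qquad\Lambda(f)=\la\mu,\log u_f(0,\cdot)\ra.
\]
By Jensen's inequality and Lemma \ref{l:N},
\begin{equation}\label{e:jensen}
\log u_f\ge-C\|f\|_\infty,\qquad u_{\vartheta f}\le u_f^\vartheta\quad(0<\vartheta<1).
\end{equation}
Write $\bar b(t,x)=b_t(x,\Li)$ and $B[u](t,x)=\int u_t^y\,b_t(x,\dd y)$. From now on in this section, $d$ denotes the frozen death rate. With $\alpha_f=\bar b+d-f$, define for $g\ge0$
\[
\mathcal T_fg(s,x)=\E_{s,x}\Big[e^{-\int_s^T\alpha_f(r,\xi_r)\dd r}+\int_s^Te^{-\int_s^t\alpha_f(r,\xi_r)\dd r}(g+d)(t,\xi_t)\,\dd t\Big].
\]
Conditioning on the first birth or death gives the following identity in $(0,\infty]$:
\begin{equation}\label{e:u}
u_f=\mathcal T_f(u_fB[u_f]).
\end{equation}

\begin{lemma}\label{l:trunc}
\begin{itemize}
\item[(a)] For $M\ge1$, the equation $w=\mathcal T_f((w\wedge M)B[w\wedge M])$ has a unique bounded nonnegative solution, which is the limit of the Picard iterates started from $0$. It satisfies $w\in\mathscr D$, $w_T=1$, $w\le u_f$ and
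\[
H^\nu w=-f+D/w,\qquad\text{where }D=wB[w]-(w\wedge M)B[w\wedge M]\ge0\text{ is continuous}.
\]
\item[(b)] If $\|f\|_\infty\le r_0/T$, then $u_f\le2$. For every $f\in C(\X_T,\mathbb R^k)$, the law and the mean of $F_f(Y^p)$ depend continuously on $p$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The truncated nonlinearity is bounded, monotone and Lipschitz for the supremum norm at each time. Picard iteration and Gronwall's lemma give existence, uniform convergence and uniqueness. The iterates are continuous by the Feller property and Assumption \ref{a1}. They are at most $u_f$ by \eqref{e:u} and induction. Clearly $w>0$. By the Markov property and integration by parts, $w\in\mathscr D$ with $\mathcal Aw=\alpha_fw-d-(w\wedge M)B[w\wedge M]$. This is the formula for $H^\nu w$.

(b) The bound follows from Lemma \ref{l:N}. For such $f$, the function $u_f$ solves the equation in (a) with $M=2$, so it is continuous. Hence, for general $f$, the moment generating function of $F_f(Y^p)$ is bounded and continuous in $p$ on a neighbourhood of the origin. The claim follows.
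\end{proof}

We call $f\in C(\X_T)$ \emph{admissible} if the closure of $\{u_f<\infty\}$ contains $\{0\}\times S$ in the clonal case, and if it meets $\{0\}\times\X$ in the dispersal case. The next result is the core of the proof.

\begin{proposition}\label{p:key}
If $f$ is admissible, then $F_f(\nu)-\Lambda(f)\le I$.
\end{proposition}

\begin{proof}
Write $u=u_f$ and fix $\vartheta\in(0,1)$. Let $w$ and $D$ be given by Lemma \ref{l:trunc}(a) for the function $\vartheta f$. We show that, for a suitable $M$,
\begin{equation}\label{e:D}
D=0\quad\text{on }R.
\end{equation}
Since $\nu$ is carried by $R$ and $w\le u_{\vartheta f}\le u^\vartheta$, this gives
\[
I\ge J^w_T(\nu)=\vartheta F_f(\nu)-\la\mu,\log w_0\ra\ge\vartheta\big(F_f(\nu)-\Lambda(f)\big),
\]
and we conclude by letting $\vartheta\to1$.

\medskip\noindent{\bf The clonal case.} Since $\inf u>0$, Assumption \ref{a2}(a) gives $B[u]\ge c_0u$ for some $c_0>0$. Put $\gamma=(1-\vartheta)/2$. For $L\ge1\vee c_0^{-1}$ define
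\[
\Phi(z)=z^\vartheta\quad(0<z\le L),\qquad
\Phi(z)=L^\vartheta\exp\Big(\frac\vartheta\gamma\big(1-(L/z)^\gamma\big)\Big)\quad(L<z\le\infty).
\]
The function $e(z):=z\Phi'(z)/\Phi(z)=\vartheta\,(1\wedge(L/z)^\gamma)$ is continuous, nonincreasing and at most $\vartheta$. So $\Phi$ is increasing, concave and $C^1$, and $\Phi(z)\le z^\vartheta$. It is also bounded, and we take $M=\Phi(\infty)$.

We claim that, if $L$ is large, then on $\mathcal G=\{u<\infty,\ B[u]<\infty\}$
\begin{equation}\label{e:super}
e(u)\Big[B[u]-\bar b+d\Big(\frac1u-1\Big)+f\Big]\ge B[\Phi(u)]-\bar b+d\Big(\frac1{\Phi(u)}-1\Big)+\vartheta f.
\end{equation}
At a point where $u\le L$, use $\Phi(u)\le u^\vartheta$ and the inequality $v^\vartheta-1\le\vartheta(v-1)$, with $v=u_t^y$ and with $v=1/u$. At a point where $u>L$, all terms other than $e(u)B[u]$ and $B[\Phi(u)]$ are bounded uniformly in $L$. Moreover, $B[u]\ge c_0L$ there, and
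\[
e(u)B[u]\ge\vartheta\Big(\frac{c_0L}{B[u]}\Big)^\gamma B[u]\ge\vartheta B[u]^{1-\gamma},\qquad
B[\Phi(u)]\le\bar b^{\,1-\vartheta}B[u]^\vartheta,
\]
where the last bound is H\"older's inequality. Since $1-\gamma>\vartheta$, the claim follows.

Now let $u(s,x)<\infty$ and start $\xi$ from $(s,x)$. By \eqref{e:u}, almost surely $(t,\xi_t)\in\mathcal G$ for almost every $t$. By \eqref{e:u} and the Markov property, $u(t,\xi_t)$ has a c\`adl\`ag modification $U_t\ge\inf u$, with $U_s=u(s,x)$ and $U_T=1$, such that
\[
U_t+\int_s^t\big(uB[u]+d-\alpha_fu\big)(r,\xi_r)\,\dd r
\]
is a local martingale. As $\Phi$ is concave, $\Phi(U_t)-\int_s^t\Phi'(U_{r-})\dd U_r$ is nonincreasing \cite[Section IV.7]{Protter}. Multiplying \eqref{e:super} by $\Phi(u)$ and integrating by parts, we find that
\[
e^{-\int_s^t\alpha_{\vartheta f}}\,\Phi(U_t)+\int_s^te^{-\int_s^r\alpha_{\vartheta f}}\big(\Phi(u)B[\Phi(u)]+d\big)(r,\xi_r)\,\dd r
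\]
is a nonnegative local supermartingale, where $\alpha_{\vartheta f}$ is integrated along the path of $\xi$. Taking expectations at time $T$ gives
\begin{equation}\label{e:super2}
\mathcal T_{\vartheta f}\big(\Phi(u)B[\Phi(u)]\big)\le\Phi(u)\quad\text{on }\{u<\infty\}.
\end{equation}

At a point $(t,x)\in\mathcal G$, for $b_t(x,\cdot)$-almost every litter, $u_t$ is finite at all members of the litter. So the value of a Picard iterate at a point of $\{u<\infty\}$ depends only on the values of the previous iterate on $\{u<\infty\}$. By \eqref{e:super2} and induction, $w\le\Phi(u)\le M$ on $\{u<\infty\}$. Consequently $D=0$ on $\mathcal G$.

We have seen that an individual started in $\{u<\infty\}$ spends almost all of its time in $\mathcal G$. Its children are thus almost surely born in $\{u<\infty\}$. By induction on the generations, $\E[F_D(Y^p)]=0$ whenever $u(p)<\infty$. By Lemma \ref{l:trunc}(b) and admissibility, the same holds for $p\in\{0\}\times S$. Since $D$ is continuous and nonnegative, this proves \eqref{e:D}.

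\medskip\noindent{\bf The dispersal case.} We show that $u_{\vartheta f}$ is bounded. Then $D\equiv0$ for large $M$.

Given the path of the ancestor and its death time $\zeta$, its children form a Poisson process. Hence
\begin{equation}\label{e:poisson}
u(s,x)=\E_{s,x}\Big[\exp\int_s^{\zeta\wedge T}(f+B[u]-\bar b)(t,\xi_t)\,\dd t\Big].
\end{equation}
Choose $r>0$ such that $m(x,y)\ge c$ whenever $y\in\X_0$ and $\dist(x,y)\le4r$. By the Feller property and compactness, there is $\sigma\in(0,T)$ such that, from any starting point, $\xi$ moves by at most $r$ during a time $\sigma$ with probability at least $1/2$. Let $\mathsf B(x,r)$ denote open balls in $\X_0$. The death rate is bounded, so \eqref{e:poisson} gives
\begin{equation}\label{e:low}
u(s,x)\ge c\exp\Big(c\int_s^{(s+\sigma)\wedge T}\int_{\mathsf B(x,3r)}u_t\,\dd\bar m\,\dd t\Big),\qquad x\in\X_0.
\end{equation}

By admissibility, \eqref{e:poisson} and the positivity of the birth rate, $u$ is finite at some points $(s,x)$ with $x\in\X_0$ and $s$ arbitrarily small. For such a point, \eqref{e:low} shows that $u$ is finite on a dense subset of $(s,(s+\sigma)\wedge T)\times\mathsf B(x,3r)$. We iterate this and use that $\X_0$ is connected. It follows that $u$ is finite on a dense subset of $[0,T]\times\X_0$. By \eqref{e:low} again, $u$ is locally integrable on $(0,T]\times\X_0$. Thus, with $\bar u(t)=\la\bar m,u_t\ra$, we have $W(s):=\int_s^T\bar u(t)\dd t<\infty$ for all $s>0$.

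Cover $\X_0$ by finitely many balls of radius $r$. For each $s\in(0,\sigma)$, one of them carries at least a fixed fraction of $\int_s^\sigma\bar u(t)\dd t=W(s)-W(\sigma)$. Integrating \eqref{e:low} over this ball gives $\bar u(s)\ge ce^{cW(s)}$. Therefore $\frac{\dd}{\dd s}e^{-cW(s)}\ge c^2$ almost everywhere on $(0,\sigma)$, and $W(s)\le C\log(1/s)$ for small $s$. By H\"older's inequality,
\[
\int_s^{2s}\bar u(t)^\vartheta\dd t\le s^{1-\vartheta}W(s)^\vartheta .
\]
Summing over dyadic $s$ shows that $\int_0^T\bar u(t)^\vartheta\dd t<\infty$. By \eqref{e:jensen}, $B[u_{\vartheta f}](t,\cdot)\le C\bar u(t)^\vartheta$. So \eqref{e:poisson}, written for $\vartheta f$, shows that $u_{\vartheta f}$ is bounded.
\end{proof}

\subsection{The lower bound for independent families}

Fix $f\in C(\X_T,\mathbb R^k)$ and put $z=F_f(\nu)$. The first lemma is a penalized form of the truncation argument in Cram\'er's theorem; compare \cite[Section 2.2]{DZ}.

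\begin{lemma}\label{l:cramer}
Let $(p^K_i)_i$ be finite lists of points of $\X_T$ such that $K^{-1}\sum_i\delta_{p_i^K}\to\lambda$ weakly. Let $\Sigma_K$ be the sum of independent variables distributed as $F_f(Y^{p_i^K})$. For $\eta>0$, the function
\[
\psi(\theta)=\int\log u_{\theta\cdot f}\,\dd\lambda-\theta\cdot z+\frac\eta2|\theta|^2,\qquad\theta\in\mathbb R^k,
\]
has a minimizer $\theta_\lambda$ such that, for every $\varepsilon>\eta|\theta_\lambda|$,
\[
\liminf_K\frac1K\log\Q(|\Sigma_K/K-z|<\varepsilon)\ge\psi(\theta_\lambda).
\]
\end{lemma}

\begin{proof}
Write $Z^p=F_f(Y^p)$. Let $\chi_M\uparrow1$ be continuous, compactly supported functions from $\mathbb R^k$ to $[0,1]$. By Lemma \ref{l:N} we may assume that $\inf_p\E[\chi_1(Z^p)]>0$. Define $\psi_M$ like $\psi$, with $\E[e^{\theta\cdot Z^p}\chi_M(Z^p)]$ in place of $u_{\theta\cdot f}(p)$. The functions $\psi_M$ are smooth and coercive, and they increase to $\psi$. Their minimizers $\theta_M$ are bounded, since $\psi_1(\theta_M)\le\psi_M(0)\le0$. Pass to a subsequence with $\theta_M\to\theta_\lambda$. For every $M'$,
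\[
\psi_{M'}(\theta_\lambda)\le\lim_M\psi_M(\theta_M)\le\inf\psi.
\]
So $\theta_\lambda$ minimizes $\psi$, and $\psi_M(\theta_M)\to\psi(\theta_\lambda)$.

Take $M$ so large that $\eta|\theta_M|<\varepsilon$. Tilt the law of each summand by a density proportional to $e^{\theta_M\cdot Z}\chi_M(Z)$. The tilted summands are independent and bounded. By Lemma \ref{l:trunc}(b) and $\nabla\psi_M(\theta_M)=0$, under the tilted law $\Sigma_K/K$ converges in probability to $z-\eta\theta_M$. Undoing the tilt on a small ball around this point, and using $\chi_M\le1$, we see that the lower limit in the statement is at least $\psi_M(\theta_M)+\eta|\theta_M|^2/2$. Let $M\to\infty$.
\end{proof}

If we applied this lemma directly to the initial population, the function $\theta_\lambda\cdot f$ might not be admissible. We therefore first let a few individuals multiply.

\begin{lemma}\label{l:seed}
For $r>0$ and all small enough $\tau>0$, there is $C$ such that the following holds for all $x\in\X$ and $n\ge1$. With probability at least $e^{-Cn}$, the family started from $(0,x)$ has at most $Cn$ members up to time $\tau$, and has $n$ members alive at time $\tau$ which, in the clonal case, lie within distance $r$ of $x$.
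\end{lemma}

\begin{proof}
In the clonal case, each individual produces litters with $y_1$ equal to its own trait at rate at least $c>0$. We may thus give each individual two independent Poisson clocks with constant rates. The first has rate $c$ and always triggers such a litter. The second is thinned to produce all other births and deaths.

Keep only the first clocks and the first child of each litter. This gives a Yule tree which is independent of the motions. It has exactly $4n$ members at time $\tau$ with probability $e^{-c\tau}(1-e^{-c\tau})^{4n-1}$. Given the tree, each member is distributed as $\xi_\tau$ started from $x$. For small $\tau$, it lies farther than $r$ from $x$ with probability at most $1/2$, uniformly in $x$. By Markov's inequality, at least $n$ members lie within distance $r$ with conditional probability at least $1/3$. The members of the tree and their littermates number at most $4nk_0$. So, with conditional probability at least $e^{-Cn}$, none of their other clocks rings before $\tau$.

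In the dispersal case, let the first clock trigger an arbitrary birth and ignore the positions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:free}]
We work along a subsequence of $K$ on which the lower limit is a limit, and we call this limit $\ell$. Choose $\eta>0$ with $\sqrt{2\eta I}<\varepsilon/2$.

Fix $n\ge1$. In the clonal case, take a finite $1/n$-net $x_1,\dots,x_J$ of $S$, and let $U_j$ be the closed ball of radius $2/n$ around $x_j$. For large $K$, select $J$ distinct initial individuals, the $j$-th within distance $1/n$ of $x_j$. In the dispersal case, take $J=1$ and $U_1=\X$, and select any initial individual.

Apply Lemma \ref{l:seed} with $r=1/n$ and some $\tau_n\le1/n$, and choose $\delta>0$ with $2JC\delta\le1/n$. For large $K$, the following event has probability at least $e^{-K/n}$: the selected families have at most $K/n$ members up to time $\tau_n$, and each $U_j$ contains at least $\delta K$ of them at time $\tau_n$.

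Condition on a history of these families up to $\tau_n$ that belongs to this event. Then $F_f(\nu^K)$ differs by at most $T\|f\|_\infty/n$ from a sum $\Sigma_K/K$ as in Lemma \ref{l:cramer}. The list consists of the unselected individuals at time $0$ and the members of the selected families at time $\tau_n$. For each $K$, choose among the possible lists one that minimizes $\Q(|\Sigma_K/K-z|<\varepsilon/2)$ up to an error $e^{-K^2}$. Along a further subsequence, the normalized counting measures of these lists converge to
\[
\lambda_n=\delta_0\otimes\mu+\delta_{\tau_n}\otimes\lambda_n',\qquad|\lambda'_n|\le1/n,\qquad\lambda_n'(U_j)>0\ \text{ for all }j.
\]
Let $\psi_n$ and $\theta_n$ be the function and the minimizer given by Lemma \ref{l:cramer}. For large $n$ we obtain
\begin{equation}\label{e:ell}
\ell\ge\psi_n(\theta_n)-1/n\qquad\text{provided that }\eta|\theta_n|<\varepsilon/2.
\end{equation}

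Since $\psi_n(\theta_n)\le\psi_n(0)=0$, the bound \eqref{e:jensen} shows that $(\theta_n)$ is bounded. Pass to a subsequence with $\theta_n\to\theta$. By \eqref{e:jensen} and Fatou's lemma,
\begin{equation}\label{e:fatou}
0\ge\liminf_n\psi_n(\theta_n)\ge\Lambda(\theta\cdot f)-\theta\cdot z+\frac\eta2|\theta|^2.
\end{equation}

Let $\vartheta\in(0,1)$. We check that $\vartheta\theta\cdot f$ is admissible. As $\psi_n(\theta_n)<\infty$, each set $\{\tau_n\}\times U_j$ contains a point where $u_{\theta_n\cdot f}$ is finite. Write $\vartheta\theta=\vartheta\theta_n+(1-\vartheta)\theta_n'$, so that $\theta_n'\to0$. By H\"older's inequality and Lemma \ref{l:trunc}(b), $u_{\vartheta\theta\cdot f}$ is finite at the same points when $n$ is large. Letting $n\to\infty$ proves admissibility.

Proposition \ref{p:key} and \eqref{e:jensen} now give
\[
\vartheta\big(\theta\cdot z-\Lambda(\theta\cdot f)\big)\le\vartheta\theta\cdot z-\Lambda(\vartheta\theta\cdot f)\le I.
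\]
Let $\vartheta\to1$ and insert the result in \eqref{e:fatou}. We get $\liminf_n\psi_n(\theta_n)\ge-I$ and $\eta|\theta|\le\sqrt{2\eta I}<\varepsilon/2$. So \eqref{e:ell} applies for large $n$, and $\ell\ge-I$.
\end{proof}

This completes the proof of Theorem \ref{t:ldp}. The proof applies equally along any subsequence of $K$.

\section{Proof of Theorem \ref{t:flux}}\label{s:flux}

This is a duality argument of a standard kind; compare L\'eonard \cite{Leonard}. When $A=0$, we have $w\in\mathscr D$ exactly when $\phi=\log w$ and $\partial_t\phi$ are continuous. Denote the left side of \eqref{e:ce} by $l(\phi)$, and put $\Psi(g)=\int(e^g-1)\dd\kappa^\nu$ for continuous $g$. Then
\[
I_T(\nu)=\sup_\phi\{l(\phi)-\Psi(\nabla\phi)\}.
\]
For a signed measure $j$, the supremum of $\int g\,\dd j-\Psi(g)$ over continuous $g$ equals $\Ent(j|\kappa^\nu)$ if $j\ge0$, and is infinite otherwise. So $I_T(\nu)\le\Ent(j|\kappa^\nu)$ for every flux $j$.

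Conversely, suppose that $I_T(\nu)<\infty$. Then $l$ vanishes on the kernel of $\nabla$. It thus defines a linear functional on the range of $\nabla$, which is dominated by the convex function $I_T(\nu)+\Psi$. By the Hahn--Banach theorem, it extends to all continuous functions with the same bound. The extension is continuous because $\Psi$ is bounded on the unit ball. It is therefore given by a measure $j$, which is a flux with $\Ent(j|\kappa^\nu)\le I_T(\nu)$. \qed

\section{Proof of Theorem \ref{t:ext}}\label{s:ext}

We follow the scheme of Freidlin and Wentzell \cite{FW}. Their argument joins nearby states at small cost. This is not available here, since weakly close measures may be mutually singular, and Lemma \ref{l:join} takes its place.

We use two consequences of Theorem \ref{t:flux}.
\begin{itemize}
\item[(F1)] Paths on $[0,T]$ with mass at most $L$ and action at most $a$ form a compact set for uniform convergence. Indeed, the action is lower semicontinuous, and an optimal flux gives mass at most $(a+C_Le^\lambda|t-s|)/\lambda$ to the time interval $[s,t]$, for every $\lambda>0$.
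\item[(F2)] If $\pi\in\M$ and $|\pi|\le L$, the path $(1-t)\pi$, $t\in[0,1]$, has action at most $C_L|\pi|$. To see this, use the flux $\dd t\,\pi(\dd x)\delta_\dagger$.
\end{itemize}

By (F2), $V<\infty$. Suppose that $V=0$, and take paths from $\nu^*$ to $0$ with action tending to zero. Extend them by $0$, and start them at the last time at which their mass is $|\nu^*|/2$. By (F1), a subsequence converges locally uniformly to a solution of the mean-field equation. This solution starts from a nonzero measure and has mass at most $|\nu^*|/2$ at all times, which contradicts Assumption \ref{a4}(iii). So $V>0$.

\begin{lemma}\label{l:join}
For every $\varepsilon>0$ there are $\ell,r>0$ with the following property. If a path $\pi$ on $[0,\ell]$ satisfies $\sup_t\varrho(\pi_t,\nu^*)\le r$ and $I_\ell(\pi)\le r$, then some path from $\nu^*$ to $\pi_\ell$ has action at most $\varepsilon$.
\end{lemma}

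\begin{proof}
Let $j$ be an optimal flux for $\pi$. Put $\chi_t=3(t/\ell)^2-2(t/\ell)^3$ and $\rho_t=(1-\chi_t)\nu^*+\chi_t\pi_t$. Since $\nu^*$ is stationary, $\rho$ has the flux $j_1+j_2$, where
\[
j_1=(1-\chi)\kappa^{\nu^*}+\chi'_t\,\dd t\,\nu^*(\dd x)\delta_\dagger,\qquad
j_2=\chi j+\chi'_t\,\dd t\,\pi_t(\dd x)\delta_{(x)}.
\]
For $a,v\ge0$ we have $h(a+v)-h(a)\le v(\log^+a+v)$ and $(\log^+a)^2\le2h(a)$. Hence $h(a+v)\le3h(a)+2v^2$. Near $\nu^*$, the rates of death and of single clonal births are bounded below. Put $\tilde\kappa=(1-\chi)\kappa^{\nu^*}+\chi\kappa^\pi$. By the joint subadditivity of $\Ent$,
\begin{align*}
\Ent(j_1+j_2|\tilde\kappa)&\le\Ent(j_1|(1-\chi)\kappa^{\nu^*})+\Ent(j_2|\chi\kappa^\pi)\\
&\le3r+C\int_0^\ell\frac{(\chi_t')^2}{\chi_t(1-\chi_t)}\dd t\le3r+\frac C\ell.
\end{align*}
Fix $\ell$ with $C/\ell<\varepsilon/2$. As $r\to0$, the density $\dd\kappa^\rho/\dd\tilde\kappa$ tends to $1$ uniformly, while the masses of $j_1+j_2$ and $\tilde\kappa$ stay bounded. So $\Ent(j_1+j_2|\kappa^\rho)\le\varepsilon$ for small $r$.
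\end{proof}

\paragraph{Bounding the mass.} By Assumption \ref{a4}(ii), there is $L_0$ such that the generator applied to $e^{K|\nu|}$ is nonpositive when $|\nu|\ge L_0$. It is at most $CKe^{KL_0}$ otherwise. By optional stopping, the mass reaches $L$ before time $t$ with probability at most $(e^{K|\nu_0^K|}+CKte^{KL_0})e^{-KL}$. We fix $L>|\mu|\vee|\nu^*|$ so large that, with probability tending to one, the mass stays below $L$ up to time $e^{K(V+1)}$.

Let $\varepsilon>0$ be small. For a small $\delta>0$, put $\mathcal K=\{\pi\in\M:\delta\le|\pi|\le L\}$. Theorem \ref{t:ldp} applies, with $R=\X_T$, to every sequence of initial states with a nonzero limit. The uniformity in the initial state used below follows from this by extracting convergent subsequences.

\paragraph{Proof of the upper bound.} From a state of mass at most $\delta$, all individuals die within one unit of time, without reproducing, with probability at least $e^{-C\delta K}$. We take $\delta$ with $C\delta<\varepsilon$.

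Choose a path from $\nu^*$ to $0$ with duration $t_1$ and action less than $V+\varepsilon$. By the lower bound of Theorem \ref{t:ldp}, there is an open ball $\mathcal U$ around $\nu^*$ such that, for large $K$ and every initial state in $\mathcal U$,
\[
\Pp(|\nu^K_{t_1}|<\delta)\ge e^{-K(V+2\varepsilon)}.
\]
Solutions of the mean-field equation grow at most exponentially. By (F1) and Assumption \ref{a4}(iii), there is therefore $t_2$ such that every solution started in $\mathcal K$ visits $\mathcal U$ before time $t_2$. By the upper bound of Theorem \ref{t:ldp}, for large $K$ the process does so with probability at least $1/2$, uniformly over initial states in $\mathcal K$.

By the strong Markov property, from every state of mass at most $L$, extinction occurs within time $t_1+t_2+1$ with probability at least $\frac12e^{-K(V+3\varepsilon)}$. Repeating this attempt gives $\Pp(T_K>e^{K(V+4\varepsilon)})\to0$.

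\paragraph{Proof of the lower bound.} The mass of the mean-field solution started from $\mu$ never vanishes and tends to $|\nu^*|$. Take $\delta$ smaller than its infimum, with $C_L\delta<\varepsilon$ in (F2). Let $\sigma_K\le T_K$ be the first time at which the mass is at most $\delta$. By Theorem \ref{t:ldp}, $\Pp(\sigma_K\le n)\to0$ for every $n$.

Let $V_n$ be the infimum of the action over continuous paths on $[0,n+1]$ that have mass at most $L$, stay in $\mathcal K$ on $[0,n]$, and have mass at most $\delta$ at some time in $[n,n+1]$. We claim that $V_n>V-3\varepsilon$ for large $n$.

Otherwise, for infinitely many $n$, there is such a path $\pi^n$ with action less than $V-2\varepsilon$. By additivity, $[0,n]$ contains an interval of length $\sqrt n$ on which the action of $\pi^n$ is $O(n^{-1/2})$. By (F1), a subsequence of these pieces converges locally uniformly to a solution of the mean-field equation in $\mathcal K$, and this solution tends to $\nu^*$. So, for some $n$, the path $\pi^n$ has a piece inside $[0,n]$ to which Lemma \ref{l:join} applies. Go from $\nu^*$ to the end of this piece, follow $\pi^n$ until its mass is at most $\delta$, and then use (F2). This is a path from $\nu^*$ to $0$ with action less than $V$, which is a contradiction.

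Fix $n$ with $V_n>V-3\varepsilon$. Apply the Markov property at an integer time $i$ and the upper bound of Theorem \ref{t:ldp}, uniformly over $\mathcal K$. For large $K$ and all $i\ge0$, we get
\[
\Pp\Big(i+n<\sigma_K\le i+n+1,\ \sup_{t\le i+n+1}|\nu_t^K|\le L\Big)\le e^{-K(V-3\varepsilon)}.
\]
Summing over $i\le e^{K(V-4\varepsilon)}$ gives $\Pp(T_K\le e^{K(V-4\varepsilon)})\to0$. Since $\varepsilon$ was arbitrary, Theorem \ref{t:ext} follows. \qed

\end{document}
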